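\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[linktocpage=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bal}{{\boldsymbol{\alpha}}}
\newcommand{\KK}{\mathbb K}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\s}{\mathfrak s}
\newcommand{\gl}{\mathfrak{gl}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Ver}{Ver}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}

\title[The Kac--Weisfeiler Conjecture Via Tensor Categories]{Generic Semisimplicity and New Cases of the First Kac--Weisfeiler Conjecture Via Tensor Categories}
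\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\g$ be a finite-dimensional restricted Lie algebra over an algebraically closed field of characteristic $p$. The first Kac--Weisfeiler conjecture predicts that the largest simple $\g$-modules have dimension $p^{(\dim\g-\ind\g)/2}$. For subalgebras of $\gl_n$, Martin, Stewart, and Topley proved this when $p$ exceeds an unspecified function of $n$. We prove it for $p\geq n/2$. We also prove it whenever $\ind\g\leq 3$ and, for odd $p$, for the Lie algebra of every linear algebraic group whose reductive quotient has Coxeter number at most $p$. With no restriction on $\g$ or $p$, we show that some reduced enveloping algebra of $\g$ is semisimple only if some linear form on $\g$ has toral stabilizer, which is the converse of a theorem of Premet and Skryabin. The proofs use a nilpotent element of a coadjoint stabilizer to place the enveloping algebra in $\Rep\bal_p$, where its image in the Verlinde category can be computed.
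\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\g$ be a finite-dimensional restricted Lie algebra over an algebraically closed field $\KK$ of characteristic $p>0$, and let $M(\g)$ be the largest dimension of a simple $\g$-module. The stabilizer of $\chi\in\g^*$ is $\g_\chi=\{x\in\g:\chi([x,\g])=0\}$, and the \textit{index} $\ind\g$ is the smallest dimension of a stabilizer. In 1971, Weisfeiler and Kac \cite{WK} conjectured that
\begin{equation}\label{KW}
M(\g)=p^{(\dim\g-\ind\g)/2}.
\end{equation}
They verified this for completely solvable $\g$, and Strade \cite{St} extended it to solvable $\g$ when $p>2$. Premet and Skryabin \cite{PS} proved the inequality $\geq$ in general. They also showed that if some $\g_\chi$ is a torus, then \eqref{KW} holds and the generic reduced enveloping algebra $U_\chi(\g)$ is semisimple. Skryabin \cite{Sk} treated the Poisson algebra. Martin, Stewart, and Topley \cite{MST} transferred results from characteristic zero to show that for each $n$ there is a number $p_0(n)$ such that \eqref{KW} holds for all restricted subalgebras of $\gl_n$ when $p>p_0(n)$. Their proof gives no value for $p_0(n)$. Without restrictedness the formula is false (cf. \cite{To}).

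In this paper, we approach \eqref{KW} using the idea by which Kannan \cite{Ka} constructed exceptional Lie superalgebras. An element $x$ with $(\ad x)^p=0$ makes $\g$ a Lie algebra in the tensor category $\Rep\bal_p$, and semisimplification discards the Jordan blocks of size $p$. We apply this to the enveloping algebra instead of $\g$ itself. Everything that survives is built from the $p$-center and from symmetric powers of degree less than $p$. As a result, the PBW filtration splits compatibly with $\ad x$. Letting $x$ move in the generic stabilizer, we can then lift invariant polynomials on $\g^*$ to central elements.

The main theorem, Theorem \ref{maint}, proves \eqref{KW} under a condition on the $p$-map of the generic stabilizer. In \S\ref{cases} we deduce \eqref{KW} in the cases listed below. Here $G$ is a connected reductive group, $h(G)$ is the largest Coxeter number of a simple factor ($1$ for a torus), and all subalgebras and ideals are restricted.

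\begin{center}
\begin{tabular}{@{}ll@{}}
\toprule
Lie algebra & Characteristic\\ \midrule
index at most $3$ & any $p$\\
subalgebra of $\gl_n$, or of dimension $n$ & $p\geq n/2$\\
subalgebra of $\Lie G$ & $p\geq h(G)$\\ \midrule
subalgebra of $\gl_n$ modulo a solvable ideal & $p\geq n/2$, $p>2$\\
subalgebra of $\Lie G$ modulo a solvable ideal & $p\geq h(G)$, $p>2$\\
$\Lie H$, for $H$ with reductive quotient $G$ & $p\geq h(G)$, $p>2$\\ \bottomrule
\end{tabular}
\end{center}

In \S\ref{semisimple} we determine, for all $\g$ and all $p$, when a semisimple reduced enveloping algebra exists: the sufficient condition of Premet and Skryabin is also necessary. It follows that the center of $U(\g)$ equals the $p$-center exactly when $\ind\g=0$. To our knowledge, both questions have been open since \cite{PS}.

The plan of attacking \eqref{KW} through an equivariant comparison of $U(\g)$ with the symmetric algebra goes back to Mil'ner \cite{Mi}. We need equivariance for only one element at a time, and we achieve it by adapting the work of Almkvist and Fossum \cite{AF} on symmetric powers of $\mathbb Z/p$-modules. The treatment of solvable ideals is the usual induction from the orbit method, as in \cite{WK,St}. We do not prove \eqref{KW} for every restricted Lie algebra; \S\ref{remarks} describes what is left.

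\section{Restricted Lie Algebras}\label{prelim}

We first fix notation; a general reference is \cite{SF}. Let $x_1,\dots,x_N$ be a basis of $\g$, let $\ell=\ind\g$, and let $r=r(\g)=(N-\ell)/2$. Thus $2r$ is the largest rank of the alternating forms $\chi([\cdot,\cdot])$.

Let $U=\bigcup_d U_d$ be the enveloping algebra with its PBW filtration, and let $S=\bigoplus_d S_d=\KK[\g^*]$ be the associated graded algebra. The \textit{symbol} of $u\in U_d\setminus U_{d-1}$ is its class in $S_d$. The elements $v^p-v^{[p]}$ generate the \textit{$p$-center} $Z_p$, a polynomial subalgebra of the center $Z$ of $U$. Its associated graded algebra is the subring $S^{(p)}\subseteq S$ of $p$-th powers. The ordered monomials $x^\alpha$ with all $\alpha_i<p$ form a basis of $U$ over $Z_p$ and of $S$ over $S^{(p)}$. The fibers of $U$ at the maximal ideals of $Z_p$ are the \textit{reduced enveloping algebras}
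\[U_\chi=U/(v^p-v^{[p]}-\chi(v)^p: v\in\g).\]
By a theorem of Zassenhaus \cite{Za}, $M(\g)^2$ is the rank of $U$ over $Z$. Equivalently,
\begin{equation}\label{zass}
M(\g)^2\cdot\rk_{Z_p}Z=p^N.
\end{equation}

Let $L$ be the fraction field of $S$. We write $v(f)$ for the action of $v\in\g$ on $f\in L$, and we put $Y=S^\g$. Every element of $L$ can be written with a denominator in $S^{(p)}$, so $Y$ spans $L^\g$ over $L^p$. For $f\in L$, let $df=\sum_i \partial f/\partial x_i\otimes x_i\in L\otimes\g$. Finally, let $\s$ consist of the elements of $L\otimes\g$ that act on $L$ by zero. It is the kernel of the alternating matrix $([x_i,x_j])$, so $\dim_L\s=\ell$.

\begin{lem}\label{classical}
We have $[L:L^\g]=p^{2r}$ and $\rk_{S^{(p)}}Y=p^\ell$. The differentials of the homogeneous elements of $Y$ span $\s$ over $L$. Moreover, $M(\g)\geq p^r$.
\end{lem}

\begin{proof}
Jacobson's theorem \cite{Ja} says that if $\mathcal F$ is a finite-dimensional $L$-space of derivations of $L$, closed under brackets and $p$-th powers, with field of constants $L_0$, then $[L:L_0]=p^{\dim\mathcal F}$ and $\mathcal F$ contains every derivation that kills $L_0$. Apply this to $\mathcal F=(L\otimes\g)/\s$. The first sentence follows because $[L:L^p]=p^N$. It also follows that $dY$ spans the annihilator of $\mathcal F$ in the space of differentials $L\otimes\g$. By skew-symmetry, this annihilator is $\s$.

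Suppose that $z_1,\dots,z_m\in Z\cap U_c$ are independent over $Z_p$. Symbols of central elements lie in $Y$, so
\[m\dim S^{(p)}_{\leq d}\leq\dim(Z\cap U_{d+c})\leq\dim Y_{\leq d+c}.\]
Letting $d\to\infty$ gives $m\leq p^\ell$. Now use \eqref{zass}.
\end{proof}

The next lemma is the modular form of a result of Duflo and Vergne \cite{DV}.

\begin{lem}\label{abelian}
Let $F_1,\dots,F_\ell\in Y$ be such that the $dF_i$ form a basis of $\s$. For all $\chi$ in a nonempty open set, the vectors $dF_i(\chi)$ form a basis of $\g_\chi$, and $\g_\chi$ is an abelian restricted subalgebra.
\end{lem}

\begin{proof}
The vectors $dF_i(\chi)$ lie in $\g_\chi$. On a nonempty open set they are independent and $\dim\g_\chi=\ell$. An element $x\in\g_\chi$ preserves the maximal ideal $\m_\chi\subset S$ and acts on $\m_\chi/\m_\chi^2\cong\g$ by $\ad x$. It kills $F_i-F_i(\chi)$, so it commutes with $dF_i(\chi)$. Lastly, $\g_\chi$ is the stabilizer of a vector in a restricted module, so it is restricted.
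\end{proof}

For such $\chi$, the $p$-map of $\g_\chi$ is additive and semilinear. Hence
\begin{equation}\label{fitting}
\g_\chi=\mathfrak t_\ch\oplus\mathfrak n_\chi,
\end{equation}
where the $p$-map is bijective on $\mathfrak t_\chi$ and nilpotent on $\mathfrak n_\chi$. We will repeatedly use the following consequence of the Leibniz rule:
\begin{equation}\label{vanish}
x(f)(\chi)=0\qquad\text{for all }x\in\g_\chi\text{ and }f\in S.
\end{equation}

\section{Constructing Central Elements Using Semisimplification}

\subsection{The Verlinde Category}

Objects of $\Rep\bal_p$ are vector spaces with an operator $\delta$ such that $\delta^p=0$, and $\delta$ acts on tensor products by the Leibniz rule. The indecomposable objects are the Jordan blocks $J_1,\dots,J_p$. As in \cite{Ka}, we display a basis of $J_m$ as $v_1\mapsto v_2\mapsto\cdots\mapsto v_m$. The semisimplification functor to the Verlinde category $\Ver_p$ sends $J_m$ to a simple object $L_m$ for $m<p$ and sends $J_p$ to zero (cf. \cite{Os}).

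The objects sent to zero are called \textit{negligible}. They are the free $\KK[\delta]/(\delta^p)$-modules, so they are projective and injective, and they form a tensor ideal. If two terms of a short exact sequence are negligible, then so is the third. The following lemma is the version for $\bal_p$ of a computation in \cite{AF}.

\begin{lem}\label{negl}
Let $1\leq m\leq p$, and let $B_m=\Sym(J_m)/(v_1^p)$. Then the graded piece $B_m^d$ is negligible for all $d>p-m$.
\end{lem}

\begin{proof}
Both $v_1^p$ and $v_m$ are killed by $\delta$. For $m\geq2$ and $d\geq1$, multiplication by $v_m$ gives an exact sequence
\begin{equation}\label{ses}
0\to B_m^{d-1}\to B_m^d\to B_{m-1}^d\to0
\end{equation}
in $\Rep\bal_p$. For $0<d<p$, the object $B_p^d=\Sym^d(J_p)$ is a summand of $J_p^{\otimes d}$, so it is negligible. Descending induction on $m$, using \eqref{ses}, now proves the claim for $p-m<d<p$. In particular, $B_m^{p-1}$ is negligible for $m\geq2$. Since $B_1^d=0$ for $d\geq p$, ascending induction on $m$ and $d$, using \eqref{ses} again, proves the claim for $d\geq p$.
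\end{proof}

\subsection{Semisimplification of the Enveloping Algebra}

Let $x\in\g$ satisfy $(\ad x)^p=0$. Then $\delta=\ad x$ makes $\g$, $U_d$, and $S_d$ objects of $\Rep\bal_p$, and multiplication is a morphism.

\begin{prop}\label{split}
The sequence $0\to U_{d-1}\to U_d\to S_d\to0$ splits in $\Rep\bal_p$ for every $d$.
\end{prop}

\begin{proof}
Decompose $\g=V_1\oplus\cdots\oplus V_q$ into Jordan blocks, so that $S=\bigotimes_i\Sym(V_i)$. Suppose that we have lifted each inclusion $\Sym^d(V_i)\subseteq S_d$ to a morphism $\sigma_i:\Sym^d(V_i)\to U_d$. Then $f_1\cdots f_q\mapsto\sigma_1(f_1)\cdots\sigma_q(f_q)$ is a splitting. So it is enough to consider one block $V$, with basis $v_1\mapsto\cdots\mapsto v_m$.

For $d<p$, take $\sigma$ to be symmetrization. For $d\geq p$, Lemma \ref{negl} gives a decomposition
\[\Sym^d(V)=v_1^p\Sym^{d-p}(V)\oplus P\]
with $P$ negligible. The inclusion $P\subseteq S_d$ lifts to $U_d$ because $P$ is projective. On the first summand, define inductively
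\[\sigma(v_1^pf)=(v_1^p-v_1^{[p]})\,\sigma(f).\]
This commutes with $\ad x$ because $v_1^p-v_1^{[p]}$ is central.
\end{proof}

The proof computes the image of $U$ in $\Ver_p$ as an ind-object. It is a tensor product with one factor
\[\KK[v_1^p-v_1^{[p]}]\otimes\bigoplus_{d=0}^{p-m}\Sym^d(L_m)\]
for each block $J_m$ of $\g$, where $L_p=0$. What we need is the following consequence.

\begin{cor}\label{key}
Let $\chi\in\g^*$, and let $x\in\g_\chi$ satisfy $(\ad x)^p=0$. If $u\in U$ and $[x,u]\in U_d$, then the class of $[x,u]$ in $S_d$ vanishes at $\chi$.
\end{cor}

\begin{proof}
Proposition \ref{split} gives an $\ad x$-equivariant linear isomorphism $U\cong\bigoplus_eS_e$ that respects filtrations and symbols. The class in question is therefore $x(f)$, where $f$ is the component of $u$ in $S_d$. Now apply \eqref{vanish}.
\end{proof}

The element $u$ is allowed to have degree much larger than $d$. This is where the splitting matters.

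\subsection{An Example}\label{example}

When $\g_\chi$ is abelian, define the subspace
\[\g_\chi^\circ=\{x^{[p]}:x\in\g_\chi\}+\{x\in\g_\chi:(\ad x)^p=0\}.\]
Its codimension in $\g_\chi$ will control our argument. It always contains $\mathfrak t_\chi$, so a toral stabilizer gives codimension zero.

To illustrate, let $p>2$ and $\g=\mathfrak{sl}_2\otimes\KK[\epsilon]/(\epsilon^m)$. A generic stabilizer is conjugate to $h\otimes\KK[\epsilon]/(\epsilon^m)$, where $h\in\mathfrak{sl}_2$ is the usual diagonal element. Since $(h\epsilon^j)^{[p]}=h\epsilon^{pj}$, it is not a torus when $m>1$. The quotient $\g_\chi/\g_\chi^\circ$ has a basis given by the $h\epsilon^j$ with $p\nmid j$ and $pj<m$. Its dimension is therefore $0$ for $m\leq p$, it is $1$ for $p<m\leq2p$, and it is at least $2$ for $m>2p$.

\subsection{Main Theorem}

Let $F\in Y$ be homogeneous of degree $d$, and let $a\geq1$. An \textit{$a$-lift} of $F$ is an element $u\in U_d$ whose class in $S_d$ is $F$ and such that $[\g,u]\subseteq U_{d-a}$. We call $F$ \textit{$a$-liftable} if $bF$ has an $a$-lift for some nonzero homogeneous $b\in S^{(p)}$. Since $F$ is invariant, it is $1$-liftable.

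The \textit{obstruction} of an $a$-lift $u$ is the linear map $c_u:\g\to S_{d-a}$ that sends $v$ to the class of $[v,u]$. We extend it $L$-linearly to $L\otimes\g$. Because $U$ is a restricted $\g$-module under $\ad$, the map $c=c_u$ satisfies
\begin{equation}\label{cocycle}
c([v,w])=v(c(w))-w(c(v)),\qquad c(v^{[p]})=v^{p-1}(c(v))
\end{equation}
for all $v,w\in\g$. We begin with three lemmas.

\begin{lem}\label{alt}
If $u$ and $u'$ are $a$-lifts of $F$ and $F'$, then $c_u(dF')=-c_{u'}(dF)$ and $c_u(dF)=0$.
\end{lem}

\begin{proof}
Let $F$ and $F'$ have degrees $d$ and $d'$. For $v_1,\dots,v_e\in\g$ we have
\[[v_1\cdots v_e,u]=\sum_j v_1\cdots v_{j-1}[v_j,u]v_{j+1}\cdots v_e\in U_{d+e-a-1}.\]
Hence $[u',u]$ lies in $U_{d+d'-a-1}$, and its class in $S_{d+d'-a-1}$ is $c_u(dF')$. Both claims follow because the commutator is alternating.
\end{proof}

\begin{lem}\label{descent}
Let $c:L\otimes\g\to L$ be an $L$-linear map that satisfies \eqref{cocycle} and vanishes on $\s$. Then there exists $f\in L$ with $c(v)=v(f)$ for all $v\in\g$.
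\end{lem}

\begin{proof}
Let $E=L\oplus Le$. Extend the action of $\g$ on $L$ to $E$ by the Leibniz rule and the formula $v(e)=c(v)$. By \eqref{cocycle}, this makes $E$ a restricted $\g$-module. By hypothesis, $\s$ acts on $E$ by zero.

Let $\mathcal A\subseteq\End_{L^\g}(E)$ be the algebra generated by $L$ and $\g$. Choose $v_1,\dots,v_{2r}\in\g$ that form a basis of $(L\otimes\g)/\s$. On $E$, the operators $[v_i,v_j]$ and $v_i^p$ are $L$-linear combinations of the $v_k$. So $\mathcal A$ is spanned over $L$ by the ordered monomials in the $v_k$ with exponents less than $p$, and $\dim_L\mathcal A\leq p^{2r}$.

The submodule $L\subset E$ is simple with commutant $L^\g$. By the density theorem, $\mathcal A$ surjects onto $\End_{L^\g}(L)$, which has dimension $p^{2r}$ over $L$ by Lemma \ref{classical}. Therefore $\mathcal A$ is a matrix algebra, and $L$ has an $\mathcal A$-stable complement in $E$. Write this complement as $L(e-f)$. Then $v(e-f)=c(v)-v(f)$ lies both in $L$ and in the complement, so it is zero.
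\end{proof}

\begin{lem}\label{limit}
Suppose that every homogeneous element of $Y$ is $a$-liftable for every $a$. Then $\rk_{Z_p}Z\geq p^\ell$.
\end{lem}

\begin{proof}
Let $Q$ be the fraction field of $Z_p$, and let $D=U\otimes_{Z_p}Q$. Extend the PBW degree to $D$ by $\deg(u/z)=\deg u-\deg z$. For $q_\alpha\in Q$, we have
\[\deg\sum_\alpha q_\alpha x^\alpha=\max_\alpha\,(\deg q_\alpha+|\alpha|),\]
because the $x^\alpha$ are also a basis of $S$ over $S^{(p)}$. Define a $Q$-linear map $\iota:D\to D^N$ by $\iota(u)=([x_i,u])_i$, and choose a $Q$-linear map $\tau:D^N\to D$ with $\iota\tau\iota=\iota$. Writing $\tau$ as a matrix, we find a constant $C\geq 0$ such that $\deg\tau(w)\leq C+\max_i\deg w_i$ for all $w\in D^N$.

Fix $a>C$, and let $u$ be an $a$-lift of a nonzero $F$. Then $u-\tau\iota(u)$ is central in $D$, and $\deg\tau\iota(u)<\deg u$. Clearing denominators gives an element of $Z$ with symbol $bF$, where $b\in S^{(p)}$ is nonzero. By Lemma \ref{classical}, there are $p^\ell$ homogeneous elements of $Y$ that are independent over $S^{(p)}$. We thus obtain $p^\ell$ elements of $Z$ whose symbols are independent over $S^{(p)}$. These elements are independent over $Z_p$.
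\end{proof}

\begin{thm}\label{maint}
Suppose that for all $\chi$ in a Zariski dense subset of $\g^*$, the stabilizer $\g_\chi$ is abelian and $\dim\g_\chi/\g_\chi^\circ\leq1$. Then $M(\g)=p^{r}$.
\end{thm}

\begin{proof}
By \eqref{zass} and Lemmas \ref{classical} and \ref{limit}, it suffices to prove that all homogeneous elements of $Y$ are $a$-liftable for every $a$. Assume this for some $a\geq1$; we prove it for $a+1$.

Multiplying an invariant by $b\in S^{(p)}$ multiplies its differential by $b$. So we can choose homogeneous $F_1,\dots,F_\ell\in Y$, with $a$-lifts $u_1,\dots,u_\ell$, such that the $dF_i$ form a basis of $\s$. By Lemma \ref{alt}, the polynomials
\[\omega_{ij}=c_{u_i}(dF_j)\in S\]
form an alternating matrix. We claim that it is zero.

Take $\chi$ in the intersection of the given dense subset with the open set of Lemma \ref{abelian}. The matrix $(\omega_{ij}(\chi))$ defines an alternating form $\omega_\chi$ on $\g_\chi$ in the basis $dF_i(\chi)$, and
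\[\omega_\chi(dF_i(\chi),x)=c_{u_i}(x)(\chi)\qquad\text{for }x\in\g_\chi.\]
If $(\ad x)^p=0$, the right side vanishes by Corollary \ref{key}. If $x=y^{[p]}$ with $y\in\g_\chi$, it vanishes by \eqref{cocycle} and \eqref{vanish}. Thus the radical of $\omega_\chi$ contains $\g_\chi^\circ$. An alternating form of rank at most $1$ is zero, so $\omega_\chi=0$. These $\chi$ are dense, which proves the claim. In other words, each $c_{u_i}$ vanishes on $\s$.

Now let $F\in Y$ be any homogeneous element. After multiplying it by an element of $S^{(p)}$, we may assume that it has degree $d$ and has an $a$-lift $u$. Since $dF\in\s$, Lemma \ref{alt} gives $c_u(dF_i)=-c_{u_i}(dF)=0$ for all $i$. By Lemma \ref{descent}, there are $f\in S$ and a nonzero $b\in S^{(p)}$ such that
\[b\,c_u(v)=v(f)\qquad\text{for all }v\in\g.\]
Passing to homogeneous components, we may take $b\in S_e$ and $f\in S_{e+d-a}$ for some $e$. Choose $z\in Z_p$ with symbol $b$, and choose $w\in U_{e+d-a}$ with class $f$. Then $zu-w\in U_{e+d}$ has class $bF$, and
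\[[v,zu-w]=z[v,u]-[v,w]\in U_{e+d-a-1}.\]
So $zu-w$ is an $(a+1)$-lift of $bF$, and the induction is complete.
\end{proof}

\section{Cases of the Kac--Weisfeiler Conjecture}\label{cases}

We now check the hypothesis of Theorem \ref{maint}. Suppose that it fails, and take $\chi$ as in Lemma \ref{abelian} with $\dim\g_\chi/\g_\chi^\circ\geq2$. Since $\mathfrak t_\chi\subseteq\g_\chi^\circ$, we can choose $x,y\in\mathfrak n_\chi$ that are independent modulo $\g_\chi^\circ$. These are commuting $p$-nilpotent elements, and
\begin{equation}\label{pair}
\text{no nonzero linear combination of $x^{[p]}$ and $y^{[p]}$ is central in $\g$.}
\end{equation}
Indeed, $\lambda^px^{[p]}+\mu^py^{[p]}$ is central only if $(\ad(\lambda x+\mu y))^p=0$. It therefore suffices to rule out such a pair.

\subsection{Lie Algebras of Small Index}

\begin{cor}\label{index}
Formula \eqref{KW} holds if $\ind\g\leq3$.
\end{cor}

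\begin{proof}
The elements $x^{[p]},y^{[p]}$ are independent and lie in $\g_\chi^\circ$. So $x,y,x^{[p]},y^{[p]}$ would be four independent elements of $\g_\chi$.
\end{proof}

\subsection{Linear Lie Algebras}

\begin{lem}\label{matrices}
Let $x$ and $y$ be commuting nilpotent $n\times n$ matrices such that $x^p$ and $y^p$ are linearly independent. Then $n\geq2p+1$.
\end{lem}

\begin{proof}
Gerstenhaber's theorem \cite{Ge} says that the unital algebra $A$ generated by two commuting $n\times n$ matrices has dimension at most $n$. We show that $\dim A\geq2p+1$. Let $\m$ be the maximal ideal of $A$, let $A_j=\m^j/\m^{j+1}$, and let $V$ be the span of $x$ and $y$. Every nonzero $\theta\in V$ satisfies $\theta^p\neq0$, so $A_j\neq0$ for $j\leq p$. If $\dim A_j\geq2$ for $1\leq j\leq p$, we are done.

Otherwise, let $i\in\{1,\dots,p\}$ be minimal with $\dim A_i=1$. Since $\dim\m^p\geq2$, we have $A_{i+1}\neq0$. Choose $\theta_0\in V$ with $\theta_0A_{i-1}=A_i$. Then $A_{i+1}=V\theta_0A_{i-1}=\theta_0A_i$, so $\theta_0$ maps the line $A_i$ bijectively onto $A_{i+1}$. As $\dim V=2$, some nonzero $\theta\in V$ kills $A_i$. From $\theta_0\theta A_{i-1}=\theta A_i=0$ we get $\theta A_{i-1}=0$. Hence $\theta\m^j\subseteq\m^{j+2}$ for all $j\geq i-1$, and
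\[0\neq\theta^p=\theta^{p-i+1}\theta^{i-1}\in\m^{2p-i+1}.\]
So $A_j\neq0$ for $0\leq j\leq2p-i+1$, while $\dim A_j\geq2$ for $1\leq j<i$. Therefore $\dim A\geq(2p-i+2)+(i-1)=2p+1$.
\end{proof}

In the rest of this section, $\mathfrak k$ denotes either $\gl_n$ with $n\leq2p$, or $\Lie G$ for a connected reductive group $G$ with $h(G)\leq p$.

\begin{cor}\label{linear}
Formula \eqref{KW} holds if there is a restricted homomorphism $\rho:\g\to\mathfrak k$ with central kernel. In particular, it holds for all restricted subalgebras of $\mathfrak k$, and it holds whenever $\dim\g\leq2p$.
\end{cor}

\begin{proof}
By \eqref{pair}, the elements $\rho(x)^{[p]}$ and $\rho(y)^{[p]}$ would be independent. For $\mathfrak k=\gl_n$, this contradicts Lemma \ref{matrices}. For $\mathfrak k=\Lie G$, the $p$-nilpotent element $\rho(x)$ is conjugate to a combination of positive root vectors. Root vectors have zero $p$-th power, and roots have height at most $h(G)-1<p$. So Jacobson's formula gives $\rho(x)^{[p]}=0$, again a contradiction. For the last assertion, take $\rho=\ad$.
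\end{proof}

\subsection{Lie Algebras With a Solvable Ideal}

In odd characteristic, we can allow a solvable kernel of any size.

\begin{thm}\label{solvable}
Let $p>2$. Formula \eqref{KW} holds if there is a restricted homomorphism $\rho:\g\to\mathfrak k$ with solvable kernel.
\end{thm}

\begin{proof}
By Lemma \ref{classical}, we only need to show that $\dim M\leq p^{r(\g)}$ for each simple $\g$-module $M$. We induct on $\dim\g$. Let $R=\ker\rho$. By Corollary \ref{linear}, we may assume that $R$ is not central.

Consider a nonzero abelian ideal $I$ of $\g$ contained in $R$. Choose $\lambda\in I^*$ whose eigenspace $M^\lambda\subseteq M$ is nonzero, and set
\[\h=\{v\in\g:\lambda([v,I])=0\},\qquad\overline\h=\h/\ker\lambda.\]
Here $\h$ is a restricted subalgebra containing $I$, and $\ker\lambda$ is an ideal of $\h$, possibly not restricted. Choose elements $v_i\in\h$ whose images form a basis of $\overline\h$. By Jacobson's criterion for restrictability (cf. \cite{SF}), there is a $p$-map on $\overline\h$ that sends the image of $v_i$ to the image of $v_i^{[p]}$. The map $\overline\h\to\mathfrak k$ induced by $\rho$ respects the $p$-maps on a basis, so it is restricted. Its kernel is solvable.

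\medskip
\noindent\textit{Case 1: $\dim\overline\h<\dim\g$ for some choice of $I$ and $\lambda$.} The space $M^\lambda$ is an $\overline\h$-module; let $M_0$ be a simple submodule. It generates $M$, and $Z_p$ acts on $M$ by scalars. By the PBW theorem and induction,
\[\dim M\leq p^{\codim\h}\dim M_0\leq p^{\codim\h+r(\overline\h)}.\]
The space $I/\ker\lambda$ has dimension at most $1$. After rescaling a generic linear form on $\overline\h$, we may thus assume that it has rank $2r(\overline\h)$ and induces $\lambda$ on $I$. Pull it back to $\h$ and extend it to $\chi\in\g^*$. For the form $\chi([\cdot,\cdot])$, the subspace $I$ is isotropic and $I^\perp=\h$. So this form has rank $2\codim\h+2r(\overline\h)$. Hence $\codim\h+r(\overline\h)\leq r(\g)$, as needed.

\medskip
\noindent\textit{Case 2: there is no such choice.} Then every nonzero abelian ideal of $\g$ inside $R$ is one-dimensional, central, and acts nontrivially on $M$. Let $\mathfrak z$ be the intersection of $R$ with the center of $\g$. Let $\mathfrak a\subseteq R$ be the preimage of the last nonzero term of the derived series of $R/\mathfrak z$. This is a noncentral ideal of $\g$, so it is not abelian, and $[\mathfrak a,\mathfrak a]\subseteq\mathfrak z$. The center of $\mathfrak a$ is an abelian ideal of $\g$. It follows that this center equals $\mathfrak z=\KK z$, where $z$ acts on $M$ as $1$. So $\mathfrak a=W\oplus\KK z$ is a Heisenberg algebra, with $W$ symplectic of dimension $2m>0$.

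Let $\g'=\{v\in\g:[v,W]\subseteq W\}$, a restricted subalgebra containing $z$. Every linear map $W\to\KK z$ is given by $\ad w$ for a unique $w\in W$, so $\g=\g'\oplus W$. The algebra $\g'$ acts on $W$ through $\mathfrak{sp}(W)$. Since $p>2$, quadratic elements give a Lie homomorphism $q$ from $\g'$ to the Weyl algebra $\mathcal W=U(\mathfrak a)/(z-1)$ such that $[q(v),w]=[v,w]$ for $w\in W$. Then $v\mapsto v-q(v)$ is an action of $\g'$ on $M$ that commutes with $\mathcal W$. Thus $M$ is the tensor product of a simple $\mathcal W$-module, which has dimension $p^m$, and a simple $\g'$-module. By induction, $\dim M\leq p^{m+r(\g')}$.

Finally, take a linear form on $\g'$ of rank $2r(\g')$ that is nonzero on $z$, and extend it by zero on $W$. The extension has rank $2m+2r(\g')$. Hence $m+r(\g')\leq r(\g)$.
\end{proof}

\begin{cor}
Let $p>2$, and let $H$ be a connected linear algebraic group with unipotent radical $R_u(H)$. If $h(H/R_u(H))\leq p$, then \eqref{KW} holds for $\Lie H$ and for all of its restricted subalgebras.
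\end{cor}

\begin{proof}
The kernel of $\Lie H\to\Lie(H/R_u(H))$ is $\Lie R_u(H)$, which is nilpotent.
\end{proof}

\subsection{Some Remarks}\label{remarks}

The bound in Lemma \ref{matrices} is attained by $t$ and $t^2$ acting on $\KK[t]/(t^{2p+1})$, and \S\ref{example} shows that the hypothesis of Theorem \ref{maint} can fail. That hypothesis is used only to prove that the forms $\omega_\chi$ vanish. These forms live on $\g_\chi/\g_\chi^\circ$, so what remains of the conjecture concerns pairs of commuting $p$-nilpotent elements satisfying \eqref{pair}. Such elements have Jordan blocks of size greater than $p$ on $\g$. They do not define objects of $\Rep\bal_p$, and our proof of Proposition \ref{split} does not apply to them.

\section{Semisimple Reduced Enveloping Algebras}\label{semisimple}

In this section, $\g$ and $p$ are arbitrary. Here elements with $x^{[p]}=0$ are all that we need, so Corollary \ref{key} gives a complete answer. We use the standard fact that a restricted Lie algebra over $\KK$ is a torus if and only if it has no nonzero element $x$ with $x^{[p]}=0$ (cf. \cite{SF}).

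\begin{thm}\label{ss}
The following are equivalent:
\begin{enumerate}
\item $U_\chi(\g)$ is semisimple for some $\chi\in\g^*$;
\item $\g_\eta$ is a torus for some $\eta\in\g^*$;
\item $\g_\eta$ is a torus for all $\eta$ in a nonempty open subset of $\g^*$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (3) implies (2), and the implication from (2) to (1) is the theorem of Premet and Skryabin \cite{PS} recalled in the introduction. Assume (1). Separability is an open condition in a flat family of finite-dimensional algebras. So there is a nonzero $P\in Z_p$ such that the fiber of $U$ at a maximal ideal $\m\subset Z_p$ is semisimple whenever $P\notin\m$. Let $\overline P\in S$ be the symbol of $P$. We will show that $\g_\eta$ is a torus whenever $\overline P(\eta)\neq0$.

Suppose instead that $\g_\eta$ contains a nonzero $x$ with $x^{[p]}=0$, and let $\delta=\ad x$. Take $\m$ with $P\notin\m$, and let $U_\chi=U/\m U$. By the PBW theorem, $U_\chi$ is free over its subalgebra $\KK[t]/(t^p)$, where $t=x-\chi(x)$. Each simple $U_\chi$-module $M$ is projective, so it is a negligible object of $\Rep\bal_p$ under $t$. Hence $U_\chi=\bigoplus_M M\otimes M^*$ is negligible under $\delta$.

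Lift a basis of $U_\chi$ over $\KK[\delta]/(\delta^p)$ to $U$. By Nakayama's lemma and a comparison of ranks, the lifts form a basis of the localization $U_\m$ over $(Z_p)_\m[\delta]/(\delta^p)$. Since $\delta(1)=0$, we conclude that $1\in\delta(U_\m)$. So the ideal $Z_p\cap[x,U]$ of $Z_p$ is not contained in $\m$.

This holds for every $\m$ that does not contain $P$. By the Nullstellensatz, $P^j\in[x,U]$ for some $j\geq1$. Corollary \ref{key} now gives $\overline P(\eta)^j=0$, a contradiction.
\end{proof}

\begin{cor}
The following are equivalent:
\begin{enumerate}
\item the center of $U(\g)$ equals the $p$-center;
\item $U_\chi(\g)$ is a matrix algebra for some $\chi\in\g^*$;
\item $\ind\g=0$.
\end{enumerate}
\end{cor}

\begin{proof}
The domain $Z$ is finite over the integrally closed ring $Z_p$, so (1) means that $\rk_{Z_p}Z=1$. By \eqref{zass}, this is equivalent to $M(\g)^2=p^N$. Since $\dim U_\chi=p^N$, so is (2). By Lemma \ref{classical}, (3) implies (1). Conversely, assume (2). By Theorem \ref{ss}, the generic stabilizer is a torus. Theorem \ref{maint} then gives $p^N=M(\g)^2=p^{N-\ell}$, so $\ell=0$.
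\end{proof}

\end{document}
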